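\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4-1}

\begin{document}

\title{Order and critical exponents of the impact induced transition from damage to perforation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bar made of two rigid blocks joined by breakable fibers is known from simulations to pass continuously from damage to perforation as the impact energy grows, even without disorder. We solve this model analytically and extend it to elastic blocks, which concentrate stress at the crack tip. For rigid blocks we derive the measured exponents $1/2$ and $2/3$ and show that they belong to a family fixed by the upper tail of the strength distribution. Weibull and power law strengths fall in other universality classes. For elastic blocks we prove that a continuous transition always has the exponents and amplitudes of the rigid bar. Any nonzero compliance $\kappa$, however, makes the transition of a sufficiently weakly disordered bar discontinuous. For stiff blocks the two behaviors are separated by a single critical disorder, which vanishes as $\kappa\exp(-\mathrm{const}/\kappa)$. We obtain its exact asymptotic form, including the prefactor, together with the jump of the order parameter.
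\end{abstract}

\maketitle

\section{Introduction}

Whether a heterogeneous solid breaks gradually or all at once depends on a competition between disorder, which spreads the damage, and elasticity, which concentrates load near regions that have already failed \cite{alava,pradhan}. Depending on the balance, failure resembles a first order or a continuous phase transition \cite{zapperi,andersen}.

The role of the elastic surroundings has been studied for fiber interfaces attached to a deformable block and opened uniformly \cite{delaplace,batrouni,stormo}. For a mean field bundle loaded through a spring, the boundary between brittle and ductile response is known exactly \cite{rocha}. In fracture mechanics the corresponding instability is called snap-back \cite{carpinteri}. Ba\v{z}ant showed that in linear elastic fracture mechanics it occurs when a vanishing ligament carries a net force \cite{bazant}. This is the closest precedent for the mechanism found below.

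Batool, P\'al and Kun \cite{batool} studied failure under impact, using the rigid block model of three-point bending of Kun and Nagy \cite{kunnagy}. As the impact energy $E_0$ approaches the perforation energy $E_c$, the intact fraction $n$ and the maximum deflection $\delta_m$ were found numerically to obey
\begin{equation}
n\sim\Delta^{\beta},\qquad \chi\equiv\frac{d\delta_m}{dE_0}\sim\Delta^{-\gamma},\qquad \Delta=E_c-E_0 .
\end{equation}
The exponents were $\beta=\gamma=1/2$ without disorder and $2/3$ for uniformly distributed strengths. Those authors emphasized that the transition remains continuous at zero disorder, reported the same results for Weibull strengths, and left power law strengths open. They named the absence of stress concentration as the main simplification of the model, and expected the transition to survive its inclusion.

Here we treat these questions analytically, in a model where the blocks have a dimensionless compliance $\kappa\ge0$. We first obtain the exponents of the rigid bar, $\kappa=0$, for bounded, thin-tailed and fat-tailed strengths. We then prove that elasticity never changes the exponents of a continuous transition, but that every $\kappa>0$ destroys the continuous transition at sufficiently weak disorder. Our main result, Eq.~(\ref{eq:main}), gives the amount of disorder that restores it for stiff blocks.

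\section{Interface model with elastic blocks}

Two blocks of depth $a$ and length $b$ are joined by fibers of length $l_0$ and Young modulus $Y$. The blocks pivot about their upper outer corners when the middle of the bar is pushed down by $\delta$. Let $y\in[0,1]$ be the distance from the top in units of $a$. For rigid blocks the strain of the fibers is \cite{kunnagy,batool}
\begin{equation}
\varepsilon^0(y,\delta)=u+\theta y,\qquad u=\frac{\delta^2}{bl_0},\qquad \theta=\frac{2a\delta}{bl_0}.
\label{eq:rigid}
\end{equation}
We have used the small angle form of $u=2(b-\sqrt{b^2-\delta^2})/l_0$. Our results for bounded strengths hold for the full expression as well, provided perforation occurs at $\delta<b$, since they use only that $u$ is smooth, increasing and convex with $u(0)=0$.

A fiber breaks irreversibly when its strain exceeds a random threshold $X\ge0$. We write $S(x)=\mathrm{Prob}(X\ge x)$, and $f\simeq g$ means $f/g\to1$. Three kinds of disorder are considered, corresponding to the three classes of extreme value theory \cite{dehaan}.

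\emph{Bounded strengths.} Here $X=x_+-WZ$, where $0\le Z\le z_1$, $\langle Z\rangle=1$, and
\begin{equation}
Q(z)=\mathrm{Prob}(Z\le z)\simeq Az^{\alpha}\quad(z\to0),\qquad \alpha>0 .
\end{equation}
Note that $z_1>1$. The degree of disorder $W\in[0,x_+/z_1]$ is varied at fixed maximal strength $x_+$. The uniform distribution of Ref.~\cite{batool} has $z_1=2$, $\alpha=1$, $A=1/2$. We define $\delta_+$ by $u(\delta_+)=x_+$, and write $\theta_+$ and $u'_+$ for $\theta$ and $du/d\delta$ at $\delta_+$.

\emph{Thin tails.} Here $-d\ln S/dx\simeq mx^{m-1}/x_0^m$ as $x\to\infty$, with $m>0$. This includes the Weibull distribution and the Gaussian tail ($m=2$).

\emph{Fat tails.} Here $S(x)\simeq(x_0/x)^{\mu}$ as $x\to\infty$, with $\mu>0$.

\subsection{Elastic response of the blocks}

Except in Sec.~\ref{sec:finite} we work in the limit of infinitely many fibers. A \emph{state} is then a function $s(y)\in[0,1]$, the local fraction of intact fibers, and $n=\int_0^1s\,dy$. The stress in units of $Y$ is $\sigma=s\varepsilon$. It deforms the blocks, so the strain $\varepsilon=\varepsilon[s,\delta]$ solves
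\begin{equation}
\varepsilon=\varepsilon^0-\kappa\,G(s\varepsilon),\qquad (Gf)(y)=\int_0^1G(y,y')f(y')\,dy' .
\label{eq:equil}
\end{equation}

In plane strain, a normal traction of wave number $q$ and unit amplitude displaces the surface of a thick block by $2(1-\nu^2)/(Y_bq)$, where $Y_b$ and $\nu$ are its Young modulus and Poisson ratio \cite{johnson}. Treating the top and bottom of the bar as mirror planes and adding the two blocks gives $\kappa=8(1-\nu^2)Ya/(\pi Y_bl_0)$ and
\begin{equation}
G(y,y')=g_0+\sum_{j\ge1}\frac{\cos\pi jy\,\cos\pi jy'}{j}
=g_0-\frac12\ln\left|2(\cos\pi y-\cos\pi y')\right| .
\label{eq:kernel}
\end{equation}
The constant $g_0$ describes uniform stretching of the blocks and is of order $b/a$. We assume $g_0\ge1$. Only the following three properties are used, so the results hold for any kernel that has them.

(G1) $G$ is symmetric, positive semidefinite and continuous for $y\ne y'$. It maps the constant $1$ to a constant $g_0>0$, and for some $C_0\ge0$
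\begin{equation}
-\ln\max(y,y')-C_0\le G(y,y')\le-\ln|y-y'|+C_0 .
\label{eq:G1}
\end{equation}

(G2) There is a constant $h$ such that $\int_0^{\ell}G(y,y')\,dy'=\ell\,[\ln(1/\ell)+h+o(1)]$ as $\ell\to0$ and $y/\ell\to1$.

(G3) For every state $s$ and bounded $f\ge0$, the solution of $w+\kappa G(sw)=Gf$ is nonnegative.

Let us verify them for Eq.~(\ref{eq:kernel}). The argument of the logarithm equals $4\sin(\pi|y-y'|/2)\sin(\pi(y+y')/2)$, which lies between $4|y-y'|^2$ and $\pi^2\max(y,y')^2$. Together with the cosine series this gives (G1). Near the top, $G=g_0-\ln\pi-\frac12\ln|y^2-y'^2|+o(1)$, and integration gives (G2) with
\begin{equation}
h=g_0+1-\ln2\pi .
\label{eq:h}
\end{equation}
For (G3), the inverse of $G$ is
\[
(G^{-1}w)(y)=\frac{w(y)}{g_0}+\mathrm{p.v.}\!\int_0^1J(y,y')[w(y)-w(y')]\,dy',\qquad
J=\frac{1}{2\sin^2\frac{\pi(y-y')}2}+\frac{1}{2\sin^2\frac{\pi(y+y')}2}-\frac1{g_0}.
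\]
This is checked on each cosine mode with the Fej\'er integral $\int_{-1}^1\sin^2(\pi jz/2)/\sin^2(\pi z/2)\,dz=2j$. Multiply $G^{-1}w+\kappa sw=f$ by $v=\min(w,0)$ and integrate. Since $J\ge0$ for $g_0\ge1$, the left side is at least $\int v^2/g_0$, while the right side is at most zero. Hence $v=0$.

Two estimates will be used repeatedly. First, the operator $R_s=(1+\kappa Gs)^{-1}$ exists because $G$ is positive semidefinite. If $e=R_sg$, multiplying $e+\kappa G(se)=g$ by $se$ and integrating gives $\int se^2\le\int sg^2$. With $M^2=\sup_y\int G(y,y')^2dy'$, the Cauchy--Schwarz inequality then yields
\begin{equation}
\|R_sg-g\|\le\kappa M\sqrt n\,\|g\|,
\label{eq:apriori}
\end{equation}
where $\|\cdot\|$ is the supremum norm. Second, the integral of $-s(y')\ln|y-y'|$ at fixed $n$ is largest when $s$ fills an interval centered at $y$. Therefore
\begin{equation}
|G(s\varepsilon)|\le\phi(n)\sup_{s>0}|\varepsilon|,\qquad \phi(n)=n\,[\ln(1/n)+C_1],
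\label{eq:phi}
\end{equation}
with $C_1=C_0+1+\ln2$. The function $\phi$ is increasing on $(0,1]$.

\subsection{Breaking of fibers}

A state is \emph{stable} at $\delta$ if no intact fiber is overloaded, that is, if $s\le S(\varepsilon[s,\delta])$. Starting from $s=1$, the deflection is raised in small steps. After each step the replacement $s\to\min\{s,S(\varepsilon[s,\delta])\}$ is iterated to convergence. We denote by $s_\delta$ a limit of this process for vanishing step size. Weak limits exist along subsequences because the states are bounded and decrease with $\delta$. All results hold for every such limit.

Stability survives these limits. Indeed, let $s_j\to s$ weakly and $\delta_j\to\delta$. The strains $\varepsilon[s_j,\delta_j]$ are bounded by Eq.~(\ref{eq:apriori}) and equicontinuous by (G1). Any limit of them solves Eq.~(\ref{eq:equil}), so they converge uniformly to $\varepsilon[s,\delta]$. Since $S$ is nonincreasing and left continuous, the stability inequality passes to the limit. In particular $s_\delta$ is stable.

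We call a state $B$ a \emph{barrier up to} $\delta$ if $S(\varepsilon[s,\delta_1])\ge B$ for all $s\ge B$ and all $\delta_1\le\delta$. In that case $s_\delta\ge B$, because no breaking step can violate this inequality. Comparison arguments of this kind go back to the no-passing rule of depinning \cite{middleton}.

As a first example, the relaxation $w=\varepsilon^0-\varepsilon$ satisfies
\begin{equation}
w+\kappa G(sw)=G(\kappa s\varepsilon^0),
\label{eq:w}
\end{equation}
so $\varepsilon\le\varepsilon^0$ by (G3). The state of the rigid bar is therefore a barrier, and
\begin{equation}
S(\varepsilon^0)\le s_\delta\le S(\varepsilon[s_\delta,\delta]).
\label{eq:sandwich}
\end{equation}

\section{Energetics of the impact process}

As in Ref.~\cite{batool}, the mass of the bar is neglected and the impactor stays in contact with it. Energy released in an avalanche at fixed $\delta$ is lost. In units of $Yal_0$ per unit thickness, the fibers and blocks store the energy $U=\frac12\int(s\varepsilon^2+\kappa\sigma G\sigma)\,dy=\frac12\int\sigma\varepsilon^0dy$. The force on the impactor is the derivative of $U$ at fixed $s$,
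\begin{equation}
F=\int_0^1\sigma\,\partial_\delta\varepsilon^0\,dy=\frac{2U}{\delta}+\Big(u'-\frac u\delta\Big)\int_0^1\sigma\,dy .
\label{eq:force}
\end{equation}
This force is positive whenever $n>0$ and $\delta>0$. Indeed, $U>0$, and $u'\ge u/\delta$ by convexity. Moreover, $sR_s$ is symmetric, so $\int\sigma=\int\varepsilon^0sR_s1$, and $R_s1=R_sG(1/g_0)\ge0$ by (G3).

The impactor thus stops at the unique $\delta_m$ for which $E_0=\int_0^{\delta_m}F\,d\delta$. Let $\delta_c=\sup\{\delta:n>0\}$, which may be infinite. Then
\begin{equation}
E_c=\int_0^{\delta_c}F\,d\delta,\qquad \Delta=\int_{\delta_m}^{\delta_c}F\,d\delta,\qquad \chi=\frac1F .
\label{eq:energy}
\end{equation}
Let $n_c$ be the limit of $n$ as $\delta$ increases to $\delta_c$. The transition is \emph{continuous} if $n_c=0$ and \emph{discontinuous} if $n_c>0$.

For rigid blocks $s_\delta=S(\varepsilon^0)$, and Eq.~(\ref{eq:energy}) gives
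\begin{equation}
n=\int_0^1S(\varepsilon^0)\,dy,\qquad
\Delta=\int_0^1dy\int_{\varepsilon^0}^{\infty}xS(x)\,dx,\qquad E_c=\tfrac12\langle X^2\rangle .
\label{eq:rigidsol}
\end{equation}
This is the energy balance of Ref.~\cite{batool} in integrated form.

\section{Approach to the critical point for rigid blocks}

\begin{table}[b]
\caption{Exponents of the continuous transition. The first line applies only to $\kappa=0$. The second applies whenever the transition is continuous. The others apply to every $\kappa\ge0$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Strengths & $\beta$ & $\gamma$\\ \hline
no disorder & $1/2$ & $1/2$\\
bounded & $(\alpha+1)/(\alpha+2)$ & $(\alpha+1)/(\alpha+2)$\\
thin tail & $1$, with a power of $\ln(1/\Delta)$ & $1$, with a power of $\ln(1/\Delta)$\\
fat tail, $\mu>2$ & $\mu/(\mu-2)$ & $(2\mu-3)/(2\mu-4)$\\
fat tail, $\mu\le2$ & no transition & no transition
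\end{tabular}
\end{ruledtabular}
\end{table}

The critical behavior is determined by the upper tail of the strength distribution. The exponents are collected in Table~\ref{tab} and derived in this section for $\kappa=0$.

\subsection{Bounded strengths}

Define
\begin{equation}
\Phi(V)=\int_{-\infty}^VS(x_+-v)\,dv=\big\langle(V-WZ)_+\big\rangle ,
\end{equation}
where $(\cdot)_+$ is the positive part. We have $\Phi(V)=V-W$ for $V\ge Wz_1$. For $W>0$ and $V\to0^+$ we have $\Phi(V)\simeq AV^{\alpha+1}/[(\alpha+1)W^\alpha]$.

Let $\tau=x_+-u$. For $\tau\le\theta$, Eq.~(\ref{eq:rigidsol}) gives $n=\Phi(\tau)/\theta$, so that $\delta_c=\delta_+$. As $\tau\to0$ the surviving fibers have $y\to0$ and strain tending to $x_+$. Hence
\begin{equation}
F\simeq x_+u'_+n,\qquad \Delta\simeq x_+\int_0^\tau n\,d\tau\simeq\frac{x_+\tau n}{\alpha+2}.
\label{eq:Fn}
\end{equation}
Eliminating $\tau$ we obtain
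\begin{equation}
n\simeq\left[\frac{A}{(\alpha+1)\theta_+W^\alpha}\right]^{\frac1{\alpha+2}}
\left[\frac{(\alpha+2)\Delta}{x_+}\right]^{\frac{\alpha+1}{\alpha+2}},
\qquad \chi\simeq\frac1{x_+u'_+n}.
\label{eq:bounded}
\end{equation}
For $W=0$ we have $\Phi(\tau)=\tau$, and the same formulas hold with $\alpha=0$ and $A/W^\alpha=1$. The measured exponents $1/2$ and $2/3$ are the cases $\alpha=0$ and $\alpha=1$.

The whole crossover between them follows by letting $W\to0$ at fixed $z=\tau/W$:
\begin{equation}
n\simeq\frac{W}{\theta_+}\big\langle(z-Z)_+\big\rangle,\qquad
\Delta\simeq\frac{x_+W^2}{2\theta_+}\big\langle(z-Z)_+^2\big\rangle .
\end{equation}
For uniform strengths set $D=\theta_+\Delta/(x_+W^2)$. The two asymptotes of $\theta_+n/W$ are $(12D)^{2/3}/4$ and $(2D)^{1/2}$. They meet at $\Delta^*=(128/81)\,x_+W^2/\theta_+$, which explains the crossover exponent $2.0\pm0.05$ of Ref.~\cite{batool}.

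\subsection{Finite number of fibers}
\label{sec:finite}

Consider $N$ fibers with independent bounded strengths at $y_i=(i-1)/(N-1)$, and let $W>0$. All of them are broken at $\delta$ with probability $\prod_i[1-S(\varepsilon^0(y_i,\delta))]$. By monotonicity in $y$, the sum of the $S(\varepsilon^0(y_i,\delta))$ lies between $(N-1)n$ and $(N-1)n+S(u)$. For $\tau$ of order $N^{-1/(\alpha+1)}$ each term tends to zero, so the probability is asymptotic to
\[
\exp\left[-\frac{AN\tau^{\alpha+1}}{(\alpha+1)\theta_+W^\alpha}\right].
\]
The product never exceeds $e^{-(N-1)n}$, so dominated convergence gives the mean critical deflection:
\begin{equation}
\delta_+-\langle\delta_c\rangle\simeq\frac1{u'_+}\,\Gamma\!\left(\frac{\alpha+2}{\alpha+1}\right)
\left[\frac{(\alpha+1)\theta_+W^\alpha}{AN}\right]^{\frac1{\alpha+1}} .
\end{equation}
For uniform strengths this equals $\sqrt{\pi\theta_+W/N}/u'_+$, the $W^{1/2}N^{-1/2}$ law observed in Ref.~\cite{batool}.

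\subsection{Unbounded strengths}

Now $\delta_c=\infty$. Since $\theta/u=2a/\delta\to0$, we have $\varepsilon^0\simeq u$ uniformly in $y$, and $F\simeq uu'n$ with $u'\propto u^{1/2}$.

For thin tails, one integration by parts gives $\int_x^\infty x'S(x')\,dx'\simeq x_0^mx^{2-m}S(x)/m$. Hence $\Delta\simeq x_0^mu^{2-m}n/m$. The bounds $S(u+\theta)\le n\le S(u)$ give $\ln(1/\Delta)\simeq(u/x_0)^m$, and therefore
\begin{equation}
n\simeq\frac{m}{x_0^2}\,\Delta\left(\ln\frac1\Delta\right)^{1-2/m},\qquad
\chi\simeq\frac{\sqrt{bl_0x_0}}{2m\Delta}\left(\ln\frac1\Delta\right)^{\frac1{2m}-1}.
\label{eq:thin}
\end{equation}
The agreement between Weibull and uniform strengths reported in Ref.~\cite{batool} therefore cannot persist asymptotically.

For fat tails $n\simeq(x_0/u)^\mu$. If $\mu>2$, then $\Delta\simeq u^2n/(\mu-2)$, and
\begin{equation}
n\simeq\left[\frac{(\mu-2)\Delta}{x_0^2}\right]^{\frac{\mu}{\mu-2}},\qquad
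\chi\propto\Delta^{-\frac{2\mu-3}{2\mu-4}} .
\label{eq:fat}
\end{equation}
If $\mu\le2$, then $E_c=\infty$ and there is no transition. Integrating $dE_0\simeq un\,du$ gives $n\propto E_0^{-\mu/(2-\mu)}$ for $\mu<2$, and $\ln n\simeq-2E_0/x_0^2$ for $\mu=2$.

In a real bar the limit $\delta\to\infty$ stands for the window $a\ll\delta\ll b$ with $u\gg x_0$. For thin tails the condition $a\ll\delta$ is not needed, because the integrals over $y$ are dominated by $\varepsilon^0\simeq u$ anyway. For fat tails and arbitrary $a/\delta$, Eq.~(\ref{eq:rigidsol}) shows that $n$ and $\Delta$ acquire the factors $\psi_\mu$ and $\psi_{\mu-2}$, where $\psi_p=\int_0^1(1+2ay/\delta)^{-p}dy$.

\section{Effect of block elasticity on the transition}

Throughout this section $\kappa>0$ is arbitrary. We show that elasticity can change the order of the transition but not its exponents.

\subsection{Robustness of the exponents}
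\label{sec:robust}

We first note that $n\to0$ as $\delta\to\infty$. Suppose instead that $s_\infty=\lim s_\delta$ is nonzero. Then $\varepsilon/u$ converges uniformly to $e=R_{s_\infty}1$, and
\[
\int s_\infty e=\int s_\infty e^2+\kappa\int s_\infty e\,G(s_\infty e)>0 .
\]
Thus $e>0$ on a set of positive measure where $s_\infty>0$. On this set $\varepsilon\to\infty$, which contradicts stability. By Eq.~(\ref{eq:apriori}) it now follows that $\varepsilon/u\to1$ uniformly.

\emph{For unbounded strengths, the asymptotic laws of the rigid bar hold for every $\kappa$, with unchanged amplitudes.} Indeed, for large $\delta$ stability gives $n\le S(u/2)$, so
\[
r=\|\varepsilon-\varepsilon^0\|\le2\kappa Mu\sqrt{S(u/2)} .
\]
Then $r/u\to0$, and for thin tails also $ru^{m-1}\to0$. For both kinds of tails $S(\varepsilon^0-r)\simeq S(\varepsilon^0)$ uniformly in $y$. By Eq.~(\ref{eq:sandwich}), $n$ and $F$ are asymptotic to their rigid values, and so are the divergent or vanishing integrals of $F$ that give $E_0$ and $\Delta$.

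\emph{For bounded strengths with $W>0$ there are only two possibilities. Either the transition is discontinuous and $\chi$ has a finite limit, or $\delta_c=\delta_+$ and Eq.~(\ref{eq:bounded}) holds unchanged.}

To see this, note that $\delta_c\ge\delta_+$ by Eq.~(\ref{eq:sandwich}), and $\delta_c<\infty$ because $\varepsilon/u\to1$. If $n_c>0$, the force tends to a positive value and $\chi$ stays finite. If $n_c=0$, then $\|\varepsilon-\varepsilon^0\|\to0$ as $\delta\to\delta_c$. This forces $\delta_c=\delta_+$, since otherwise the strain would exceed $x_+$ everywhere before $\delta_c$. So far the argument also covers $W=0$.

It remains to find the asymptotics when $n_c=0$ and $W>0$. Near $\delta_+$ the intact fibers have $0<\varepsilon\le x_+$, so Eq.~(\ref{eq:phi}) gives
\begin{equation}
\varepsilon(y)\ge x_+-V+\theta y,\qquad V=x_+-u+\kappa x_+\phi(n).
\label{eq:V}
\end{equation}
By stability, $s$ vanishes for $y>V/\theta$, and
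\begin{equation}
\theta n\le\int_0^\infty S(x_+-V+\theta y)\,\theta\,dy=\Phi(V).
\label{eq:key}
\end{equation}
Since $V\to0$, we have $n=O(V^{1+\alpha})$, and thus $\phi(n)=o(V)$ because $\alpha>0$. Hence $V\simeq\tau$. Together with the lower bound $\theta n\ge\Phi(\tau)$ from Eq.~(\ref{eq:sandwich}), this gives $n\simeq\Phi(\tau)/\theta_+$. Equations~(\ref{eq:Fn}) and (\ref{eq:bounded}) follow as before.

\subsection{Discontinuous perforation}

\emph{For every $\kappa>0$ the transition is discontinuous at $W=0$ and at all sufficiently small $W$. For sufficiently large $\kappa$ it is discontinuous at every $W\le x_+/z_1$.}

We construct a barrier that survives beyond $\delta_+$. Fix $z>0$, put $q=Q(z)>0$, and let $B=q\mathbf 1_{[0,\ell]}$ with $\ell<e^{-C_0}$. By (G1), the function $p=G\mathbf 1_{[0,\ell]}$ satisfies $p\le\phi(\ell)$ everywhere, and on $[0,\ell]$ it satisfies
\[
p\ge\phi_-(\ell)\equiv\ell\,[\ln(1/\ell)-C_0]>0 .
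\]
Let $s\ge B$ and $c=\kappa qu/[1+\kappa q\phi(\ell)]$. By Eq.~(\ref{eq:w}), the function $w-cp$ solves the equation in (G3) with
\[
f=\kappa s(\varepsilon^0-cp)-c\mathbf 1_{[0,\ell]} .
\]
This is nonnegative, because $\varepsilon^0-cp\ge u-c\phi(\ell)=c/(\kappa q)$. Hence $w\ge cp$, and on $[0,\ell]$
\begin{equation}
\varepsilon\le(1-\lambda)u+\theta\ell,\qquad \lambda=\frac{\kappa q\phi_-(\ell)}{1+\kappa q\phi(\ell)}<1 .
\end{equation}
The right side increases with $\delta$. Suppose that
\begin{equation}
\theta_+\ell+Wz<\lambda x_+ .
\label{eq:criterion}
\end{equation}
Then $\varepsilon<x_+-Wz$ on $[0,\ell]$ up to some deflection larger than $\delta_+$, so $S(\varepsilon)\ge q$ there and $B$ is a barrier. Consequently $\delta_c>\delta_+$, and by Sec.~\ref{sec:robust} the transition is discontinuous.

For a given $\kappa>0$, take $z=z_1$. Since $\lambda/\ell\to\infty$ as $\ell\to0$, Eq.~(\ref{eq:criterion}) holds for some $\ell$ and all small $W\ge0$. For large $\kappa$, take $z=z_1/2$, so that $Wz\le x_+/2$. Choose $\ell$ with $\theta_+\ell<x_+/4$ and $\phi_-(\ell)/\phi(\ell)>3/4$. Then $\lambda>3/4$ once $\kappa$ is large enough, and Eq.~(\ref{eq:criterion}) holds for every $W$.

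\section{Critical disorder of stiff blocks}

For bounded strengths and small $\kappa$ the order of the transition can be determined sharply. Define
\begin{equation}
\ell_*=\exp\left(h-1-\frac{\theta_+}{\kappa x_+}\right),\qquad W_*=\kappa x_+\ell_* .
\end{equation}
\emph{For all sufficiently small $\kappa>0$ there is a critical disorder $W_c$ such that the transition is discontinuous for $W<W_c$, and continuous with Eq.~(\ref{eq:bounded}) for $W>W_c$. As $\kappa\to0$,}
\begin{equation}
W_c\simeq W_*,\qquad\text{and uniformly in }W<W_c,\qquad
n_c\simeq\ell_*,\quad u(\delta_c)-\langle X\rangle\simeq W_* .
\label{eq:main}
\end{equation}
The distribution of $Z$ does not enter these expressions. For the kernel (\ref{eq:kernel}) and the geometry (\ref{eq:rigid}), Eq.~(\ref{eq:h}) gives
\begin{equation}
W_c\simeq\frac{\kappa x_+}{2\pi}\exp\left(g_0-\frac{2a}{\kappa\delta_+}\right).
\end{equation}

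The origin of these scales is simple. Without disorder, the tip of an intact ligament $[0,\ell]$ reaches its threshold when
\[
u-x_+\approx\kappa x_+\ell\,[\ln(1/\ell)+h]-\theta_+\ell .
\]
The right side has its maximum $W_*$ at $\ell=\ell_*$, and shorter ligaments snap back. We now prove Eq.~(\ref{eq:main}) without assuming any shape of the damage profile.

\subsection{Existence of the threshold}

Let $\kappa M(1+\theta_+/x_+)<1$ and $\delta\ge\delta_+$. Since $\theta/u$ decreases with $\delta$, we have $\kappa M(u+\theta)<u$. By Eq.~(\ref{eq:apriori}), the strain of every state is then positive.

We claim that every state $B$ that is stable at $\delta$ is a barrier up to $\delta$. Let $s\ge B$ and $\delta_1<\delta$, and let $u_1,\theta_1$ be the values at $\delta_1$. Convexity gives $(\theta-\theta_1)/(u-u_1)\le\theta/u$, so by Eq.~(\ref{eq:apriori})
\[
\varepsilon[s,\delta]-\varepsilon[s,\delta_1]\ge(u-u_1)\,[1-\kappa M(1+\theta/u)]\ge0 .
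\]
Furthermore, by (G3),
\[
\varepsilon[B,\delta]-\varepsilon[s,\delta]=R_sG\big(\kappa(s-B)\,\varepsilon[B,\delta]\big)\ge0 .
\]
Hence $S(\varepsilon[s,\delta_1])\ge S(\varepsilon[B,\delta])\ge B$, as claimed.

If a nonzero stable state exists at $\delta_+$, then $n$ does not vanish there, and the transition is discontinuous by Sec.~\ref{sec:robust}. If none exists, the limit of $s_\delta$ as $\delta$ increases to $\delta_+$ is zero, because it is stable, and the transition is continuous. The strain $\varepsilon[s,\delta_+]$ does not depend on $W$, while $S$ decreases with $W$. The values of $W$ that admit a nonzero stable state therefore form an interval containing $0$. Its upper end is $W_c$.

\subsection{Relaxation near a short ligament}

From here on $\kappa\to0$, and we write
\[
t=u-x_+\ge0,\qquad \rho=n/\ell_* .
\]
Constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $\kappa$, $W$ or $t$. We will use that $\ell_*$ is smaller than any power of $\kappa$, and that
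\begin{equation}
\kappa x_+n\,[\ln(1/n)+h]=\theta_+n+W_*\,\rho(1-\ln\rho).
\label{eq:identity}
\end{equation}

Consider a state with $\rho$ in a fixed compact subset of $(0,\infty)$. Suppose that its support lies in $[0,n(1+O(\kappa))]$ and that $\varepsilon=x_++O(\ell_*)$ on the support. We show that the relaxation $w=\kappa G\sigma$ then satisfies
\begin{align}
w(y)&=\theta_+n+W_*[\rho(1-\ln\rho)+o(1)] &&\text{for } y=n(1+O(\kappa)),\label{eq:tip}\\
w(y)&\ge\theta_+n-O(W_*) &&\text{for } 0\le y\le2n .\label{eq:inside}
\end{align}

By Eq.~(\ref{eq:phi}), replacing $\sigma$ by $x_+s$ changes $w$ by $O(\ell_*^2)=o(W_*)$. The lower bound in Eq.~(\ref{eq:G1}) then gives Eq.~(\ref{eq:inside}).

For Eq.~(\ref{eq:tip}), let $d=s-\mathbf 1_{[0,n]}$. It satisfies $\int d=0$, $|d|\le1$ and $\int|d|=O(\kappa n)$. Because $\int d=0$, a constant may be subtracted from the kernel in $Gd$, and on $[0,2n]^2$ we have
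\[
|G(y,y')+\ln2n|\le\ln(2n/|y-y'|)+C_0 .
\]
Thus $|Gd|=O(\kappa n\ln(1/\kappa))=o(n)$ on $[0,2n]$. Now (G2) and Eq.~(\ref{eq:identity}) give Eq.~(\ref{eq:tip}).

\subsection{Bound on all stable states}

We show that every nonzero stable state with $t\ge0$ and $t+W\ge W_*/2$ has $\rho$ in a fixed compact subset of $(0,\infty)$ and obeys
\begin{equation}
t+W\le W_*[\rho(1-\ln\rho)+o(1)] .
\label{eq:upper}
\end{equation}

The strain is positive, so Eqs.~(\ref{eq:V}) and (\ref{eq:key}) hold, with $V=\kappa x_+\phi(n)-t$. From $0<\theta n\le\Phi(V)\le V$ and $\theta\ge\theta_+$ we get $n\le C\ell_*$. It follows that $t\le\kappa x_+\phi(n)=O(\ell_*)$, and hence $\theta=\theta_++O(\ell_*)$.

Suppose first that $V<Wz_1$. Then $\min(V,WZ)\ge VZ/z_1$, so that $\Phi(V)\le(1-1/z_1)V$. Equation~(\ref{eq:key}) now gives the much stronger bound
\[
n\le C\ell_*^{\,z_1/(z_1-1)} .
\]
Since $Q(z)\le Cz^\alpha$, it also gives $\theta n\le CV^{1+\alpha}/W^\alpha$. Therefore $W\le Cn[\ln(1/n)]^{1+1/\alpha}$, while $t\le Cn\ln(1/n)$. Both are $o(W_*)$, contrary to our assumption.

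Hence $V\ge Wz_1$ and $\Phi(V)=V-W$. By Eqs.~(\ref{eq:key}) and (\ref{eq:identity}),
\[
t+W\le\kappa x_+\phi(n)-\theta n\le W_*\,\rho\,(1-\ln\rho+C_1-h).
\]
The left side is at least $W_*/2$, so $\rho$ is confined to a compact subset of $(0,\infty)$. It follows that $t$ and $W$ are $O(W_*)=O(\kappa n)$, and that $V=\theta n(1+O(\kappa))$. The support lies in $[0,V/\theta]$, and $x_+-V\le\varepsilon\le x_+$ on it. Thus Eq.~(\ref{eq:tip}) applies.

Fix a large constant $K$. On the window $n(1-K\kappa)\le y\le V/\theta$, Eq.~(\ref{eq:tip}) and stability give
\begin{equation}
s(y)\le S(x_+-V'+\theta y),\qquad V'=\theta_+n+W_*[\rho(1-\ln\rho)+o(1)]-t ,
\end{equation}
where the error term is taken at its supremum over the window. The same inequality holds for larger $y$, where $s=0$. It also holds for smaller $y$, because there $V'-\theta y\ge K\kappa\theta n-O(W_*)\ge Wz_1$, so the right side equals one. Integrating over $y$ gives $\theta n\le\Phi(V')=V'-W$, which implies Eq.~(\ref{eq:upper}).

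\subsection{Construction of a stable state}

Fix $\eta\in(0,1)$, and suppose that $t\ge0$ and $t+W\le(1-\eta)W_*$. We show that for small $\kappa$ the state
\begin{equation}
B(y)=S(x_+-V_0+\theta y),\qquad V_0=\theta\ell_*+W,
\end{equation}
is stable. Since $V_0\ge Wz_1$, its intact fraction is $\Phi(V_0)/\theta=\ell_*$. Its support lies in $[0,\ell_*(1+O(\kappa))]$, and there $\varepsilon=x_++O(\ell_*)$ by Eqs.~(\ref{eq:apriori}) and (\ref{eq:phi}). So Eqs.~(\ref{eq:tip}) and (\ref{eq:inside}) apply with $\rho=1$. Also $(\theta-\theta_+)\ell_*=o(W_*)$.

For $y<\ell_*(1-K\kappa)$ with $K$ large, Eq.~(\ref{eq:inside}) gives
\[
\varepsilon\le x_+-K\kappa\theta\ell_*+O(W_*)\le x_+-Wz_1 ,
\]
so $S(\varepsilon)=1$. On the rest of the support, Eq.~(\ref{eq:tip}) gives
\[
\varepsilon=x_++t+\theta(y-\ell_*)-W_*(1+o(1))\le x_+-V_0+\theta y ,
\]
so $S(\varepsilon)\ge B$. Hence $B$ is stable.

We can now conclude. The function $\rho(1-\ln\rho)$ has the unique maximum $1$ at $\rho=1$. At $t=0$, the construction gives $W_c\ge(1-\eta)W_*$ and Eq.~(\ref{eq:upper}) gives $W_c\le(1+o(1))W_*$. Since $\eta$ is arbitrary, $W_c\simeq W_*$.

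For $W<W_c$ let $t_c=u(\delta_c)-x_+\ge0$. Stable states are barriers, so the construction shows that $t_c+W\ge(1-o(1))W_*$. The limit of $s_\delta$ as $\delta$ increases to $\delta_c$ is nonzero and stable, so it obeys Eq.~(\ref{eq:upper}). This forces $n_c/\ell_*\to1$ and $t_c+W\simeq W_*$. Since $t_c+W=u(\delta_c)-\langle X\rangle$, Eq.~(\ref{eq:main}) is proved.

\section{Discussion and conclusions}

We have determined the critical behavior of the damage--perforation transition for bounded, thin-tailed and fat-tailed strengths, with rigid and with elastic blocks. The values $1/2$ and $2/3$ of Ref.~\cite{batool}, the crossover between them and the finite size scaling of the critical deflection all follow exactly. The value $2/3$ is specific to distributions that behave like the uniform one at their upper end.

The expectation that the continuous transition survives stress concentration is correct for unbounded strengths at any compliance, and for bounded strengths with stiff blocks and $W>W_c$. In these cases even the amplitudes are unchanged. It fails at zero disorder, where the continuous transition exists only for perfectly rigid blocks.

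The reason is a competition between two strains. Across a ligament of size $\ell$ the imposed gradient supplies a stabilizing strain of order $\ell$. The elastic relaxation is of order $\kappa n\ln(1/n)$. Without disorder $n=\ell$, and the logarithm always wins for small $\ell$, as in the ligament instability of Ref.~\cite{bazant}. Disorder thins the ligament to $n\sim\ell^{1+\alpha}$, which makes the relaxation negligible. Because the instability is only logarithmic, $W_c$ and $n_c$ vanish faster than any power of $\kappa$. They cannot be seen in any finite order of an expansion about the rigid bar. This differs from a bundle loaded through a single spring, whose brittle response sets in at a finite compliance for a given distribution \cite{rocha}.

The results for elastic blocks assume infinitely many fibers, negligible inertia of the bar, and a kernel with properties (G1)--(G3). We verified these for plane elasticity with mirror boundaries, but not for blocks with traction-free top and bottom faces. For intermediate $\kappa$ we have proved the alternative of Sec.~\ref{sec:robust} and the discontinuity at weak disorder. Whether the boundary between the two behaviors remains a single curve there is open.

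\end{document}
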